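\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,a4wide}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\A{{\mathcal A}}
\def\Q{{\mathcal Q}}
\def\F{{\mathcal F}}
\def\V{{\mathcal V}}
\def\Tr{{\rm Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\huge On vector configurations in four-space\\
and the Connes embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that finitely many vectors can be placed, with their inner products
preserved, in the positive cone of a von Neumann algebra with a faithful
normal tracial state. Can the same be done with positive matrices, at least up
to an arbitrarily small error? In the plane it can. We prove that in $\RR^4$
it cannot, so the failure of the Connes embedding conjecture is visible in the
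second moments of four operators subject to linear inequalities. We also prove
that no algorithm decides whether a configuration in $\RR^4$ with rational
inner products can be realized, or approximated, by positive matrices. Both
results come from a reduction of linear equations between any number of
projections to configurations in $\RR^4$, combined with the theorem
${\rm MIP}^*={\rm RE}$.

The converse implication fails in the same dimension. We give eight vectors in
$\RR^4$ that can be approximated by positive matrices but have no realization
in a finite von Neumann algebra.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

By a {\it tracial algebra} we mean a von Neumann algebra $\M$ with a faithful
normal tracial state $\tau$. It is {\it embeddable} if its separable
subalgebras have trace preserving embeddings in an ultrapower $\R^\omega$ of
the hyperfinite II$_1$ factor. Corners and ultraproducts of embeddable
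algebras are embeddable.

A finite configuration $\mathbf v_1,\dots,\mathbf v_n$ in a Euclidean space is
{\it realizable in} $\M$ if there are positive $A_1,\dots,A_n\in\M$ with
\[
\tau(A_jA_k)=\langle\mathbf v_j,\mathbf v_k\rangle\qquad(j,k=1,\dots,n).
\]
It is {\it realizable by matrices} if we can take $\M=M_d(\CC)$ for some $d$.
It is {\it approximable} if its Gram matrix is a limit of Gram matrices of
configurations realizable by matrices. The normalization of the trace plays no
role, since the $A_j$ can be rescaled.

Frenkel and Weiner \cite{FW} asked for a characterization of the realizable
configurations. They observed that in the plane it suffices that all inner
products be nonnegative. They realized every configuration lying within angle
$\pi/4$ of a common vector, and they found five vectors in $\RR^3$ with
nonnegative inner products and no realization in any tracial algebra.

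Behind their question was the Connes embedding conjecture, which asserted that
every tracial algebra is embeddable. They proposed the inner products of
positive operators as an intermediate object of study: richer than the second
moments of self-adjoint operators, and perhaps more tractable than higher
moments. Two questions thus arise. Can such inner products distinguish
matrices from general tracial algebras? Can the realizable configurations be
characterized? We answer both for configurations of dimension four, and hence
for every larger dimension.

\subsection{Relation to quantum correlations and main results}

The Gram matrices of configurations realizable by matrices form what is now
called the {\it completely positive semidefinite cone} \cite{LP}. Much of what
is known about it comes from quantum correlations. It is not closed
\cite{Slofstra}, already for ten vectors \cite{DPP}. Membership in sets of
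quantum correlations is undecidable, even for a sufficiently large fixed
number of measurements \cite{FMS}. Ji, Natarajan, Vidick, Wright and Yuen
\cite{MIP} proved that ${\rm MIP}^*={\rm RE}$ and thereby refuted the
conjecture of Connes.

The usual translation of a game into a configuration uses a vector for each
question and answer, and gives no bound on the dimension independent of the
game. Recently, explicit polynomials separating matrices from tracial algebras
were found by Wang and Zhi \cite{WZ}. The result closest to ours is due to
J.~Wang \cite{Wang}: a {\it quadratic} polynomial in self-adjoint contractions
can separate the two if it has $214$ variables, and cannot if it has at most
three.

Our main results are the following.

\begin{theorem}\label{connes}
There is a finite configuration in $\RR^4$, with rational inner products, that
is realizable in a tracial algebra but is not approximable.
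\end{theorem}

\begin{theorem}\label{undec}
Let configurations in $\RR^4$ be given by rational Gram matrices. There is no
algorithm that halts on every configuration that is not approximable and on no
configuration that is realizable by matrices. In particular, realizability by
matrices and approximability are both undecidable in $\RR^4$.
\end{theorem}

Thus no effectively enumerable list of checkable obstructions can describe the
realizable configurations in $\RR^4$. By separating a point from a closed
convex cone, Theorem \ref{connes} also gives a real quadratic form $p$ and
finitely many real linear forms $f_j$, all in four variables, with the
following property. The inequalities $f_j(X_1,\dots,X_4)\ge0$ imply
$\tau(p(X_1,\dots,X_4))\ge0$ for self-adjoint matrices of every size, but not
in every tracial algebra.

The opposite implication fails too.

\begin{theorem}\label{eight}
There are eight vectors in $\RR^4$, with rational inner products, that are
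approximable but not realizable in any tracial algebra.
\end{theorem}

It is stated in \cite{BLP} that the closure of the completely positive
semidefinite cone consists of the Gram matrices of positive elements of a
tracial ultraproduct of matrix algebras. Theorem \ref{eight} shows that this
cannot hold as stated. Convergence of Gram matrices gives no bound on operator
norms.

Theorems \ref{connes} and \ref{undec} take ${\rm MIP}^*={\rm RE}$ as an input;
what we add is the reduction to dimension four. In Section 2 we recall the
input as a statement about linear equations between projections. In Section 3
we encode any such system in two operators $H$ and $E$, subject to
inequalities that are linear in $1,H,H^2,E$. The difficulty is then to force
an operator to be the square of another, and one to be the identity, using
inner products only. In Section 4 we do this without leaving $\RR^4$. Section
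5 proves Theorem \ref{eight} and is independent of the rest.

We do not know whether these theorems hold in $\RR^3$, the only remaining
dimension. We make no attempt to keep the number of vectors in Theorem
\ref{connes} small.

\section{Linear equations between projections}

A {\it system} $\Sigma$ is a list of equations
\begin{equation}\label{system}
\sum_{i=1}^n a_{ki}\left(e_i-\tfrac13\right)=0\qquad(k=1,\dots,m)
\end{equation}
with rational coefficients. A {\it solution} in a tracial algebra consists of
projections $e_1,\dots,e_n$ satisfying them. It is {\it balanced} if
$\tau(e_i)=1/3$ for all $i$.

The following is a reformulation of known results. The device that makes all
traces equal to $1/3$ is a version of the reduction to three-colouring due to
Ji \cite{Ji} and Harris \cite{Harris}.

\begin{theorem}\label{input}
From a Turing machine one can compute a system with these properties. If the
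machine halts, there is a balanced solution in a matrix algebra. If it does
not halt, there is no solution in an embeddable algebra. Moreover, for some
machine that does not halt, there is a balanced solution in a tracial algebra.
\end{theorem}

\begin{proof}
By \cite{MIP} (see also \cite[Theorem 3.2]{MS}), one can compute a synchronous
game that has a perfect finite-dimensional synchronous strategy if the machine
halts, and has quantum value at most $1/2$ otherwise. Such a strategy amounts
to projections $p_{xa}$ in a matrix algebra with $\sum_ap_{xa}=1$ for every
question $x$, and $p_{xa}p_{yb}=0$ for every losing combination. If
projections with these relations exist in $\R^\omega$, the quantum value is
$1$ \cite{KPS}. Each relation $pp'=0$ can be written as $p+p'+p''=1$ with a
new projection $p''$. So all relations take the form
\begin{equation}\label{part}
\sum_{j\in S}p_j=1,
\end{equation}
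where $S$ runs over finitely many finite lists of indices.

Suppose that \eqref{part} has no solution in a tracial algebra. Then for some
$d$ there is no normalized tracial functional on the polynomials of degree at
most $2d$ that respects the relations, is nonnegative on Hermitian squares and
is bounded by $1$ on words. Indeed, a limit point of such functionals would
give a solution by the GNS construction. For each $d$ this condition is
decidable by Tarski's theorem. Since the non-halting machines cannot be
enumerated, \eqref{part} has a solution in a tracial algebra for at least one
of them.

Now introduce projections $c_i,u_{ji},v_{ji}$ for $i\in\ZZ/3\ZZ$, with the
equations
\[
\sum_ic_i=1,\qquad \sum_iu_{ji}=1,\qquad u_{ji}+v_{ji}+c_{i+2}=1,\qquad
\sum_{j\in S}u_{ji}=c_i+(|S|-1)c_{i+1}.
\]
These hold when every unknown is replaced by $1/3$, so they have the form
\eqref{system}. A solution of \eqref{part} in $\M$ gives a balanced solution
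in $\M\otimes M_3(\CC)$: let the $c_i$ be the diagonal matrix units and put
\[
u_{ji}=p_jc_i+(1-p_j)c_{i+1},\qquad v_{ji}=(1-p_j)c_i+p_jc_{i+1}.
\]
Conversely, take any solution. By symmetry we may assume $c_0\ne0$. We have
$u_{ji}c_{i+2}=0$, so $c_0u_{j0}c_2=0$ and
$c_0u_{j0}c_1=-c_0(u_{j1}+u_{j2})c_1=0$. Hence $c_0$ commutes with $u_{j0}$,
and the projections $c_0u_{j0}$ solve \eqref{part} in the corner of $c_0$.
\end{proof}

\section{Encoding a system in two operators}

Fix a system \eqref{system} and put $N=n+4nm$. We begin with a statement about
real numbers.

\begin{lemma}\label{code}
For every rational $\eta>0$ one can compute
\begin{itemize}
\item a set $\Lambda$ of $N+n$ rational points of $[-1,1]$, with $2n$
distinguished points $\lambda_i,\lambda_i'$,
\item a finite set $\Q$ of rational quadratic polynomials that have positive
leading coefficients and are positive on $\Lambda$,
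\item rational affine functions $q_\lambda$ on $\RR^n$ $(\lambda\in\Lambda)$
with $\sum_\lambda q_\lambda=1$,
\end{itemize}
such that the following hold.
\begin{enumerate}
\item[\rm(a)] The functions $q_{\lambda_i}(e)$ and $q_{\lambda_i'}(e)$ are
positive multiples of $e_i$ and $1-e_i$. The other $q_\lambda$ are strictly
positive on $[0,1]^n$.
\item[\rm(b)] If $e\in[0,1]^n$ satisfies \eqref{system}, then
$\sum_\lambda q_\lambda(e)/Q(\lambda)<1$ for all $Q\in\Q$.
\item[\rm(c)] If $t_\lambda\ge0$, $\sum_\lambda t_\lambda=1$ and
$\sum_\lambda t_\lambda/Q(\lambda)\le1$ for all $Q\in\Q$, then
\[
Nt_\lambda<1+\eta\quad\hbox{for all }\lambda,\qquad
\Big|\sum_ia_{ki}\left(Nt_{\lambda_i}-\tfrac13\right)\Big|<\eta
\quad\hbox{for all }k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find real data. Indeed, $\sum q_\lambda=1$ and the prescribed
form of $q_{\lambda_i},q_{\lambda_i'}$ are rational linear conditions on the
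coefficients, and the other requirements are open by compactness. Rational
data can then be found by search, because the requirements are decidable. We
may also ignore the condition $\Lambda\subset[-1,1]$ and rescale at the end.

{\it The points.} Put $s=4n$. Let $h$ be the monic Hermite polynomial of
degree $s+1$, so that $h''(t)-th'(t)+(s+1)h(t)=0$. Let $h_0,\dots,h_s$ be its
zeros and $g_1,\dots,g_s$ those of $h'$. All are real and simple. Consider the
$s\times(s+1)$ matrix $B_{lj}=(g_l-h_j)^{-2}$. Its row sums are
\[
\sum_j(g_l-h_j)^{-2}=-\frac{h''(g_l)}{h(g_l)}=s+1.
\]
If $B\mu=0$, write $\sum_j\mu_j/(t-h_j)=r(t)/h(t)$ with $\deg r\le s$. Then
$r'$ vanishes at all the $g_l$, so $r$ is constant and $\mu_j=r/h'(h_j)$.
Hence $B$ becomes invertible when the column $j=0$ is deleted.

Put $\lambda_i=2i-1$, $\lambda_i'=2i$ and $\Lambda_0=\{1,\dots,2n\}$. For each
$k$ let $r_k$ be the polynomial of degree at most $s$ with
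\[
r_k(-k)=1,\qquad r_k|_{\Lambda_0}=0,\qquad
r_k'(\lambda_i)=-a_{ki}(\lambda_i+k)^{s+1},\qquad r_k'(\lambda_i')=0.
\]
Let $\epsilon>0$ be small; all estimates in this proof are for
$\epsilon\to0$. Put $p_{kj}=-k+\epsilon h_j$ and
\[
F_k(\lambda)=\frac{r_k(\lambda)}{\prod_j(\lambda-p_{kj})}
=\sum_j\frac{\mu_{kj}}{\lambda-p_{kj}}.
\]
Each $|\mu_{kj}|$ has exact order $\epsilon^{-s}$. Away from the $h_j$, the
function $\epsilon^{s+1}F_k(-k+\epsilon t)$ converges with its derivatives to
$1/h(t)$. So $F_k'$ has real zeros $\xi_{kl}=-k+\epsilon(g_l+o(1))$ for
$l=1,\dots,s$. Let $\Lambda_1$ be the set of all the $\xi_{kl}$, and put
$\Lambda=\Lambda_0\cup\Lambda_1$.

{\it Three relations.} For $u\in\RR^\Lambda$ let $|u|_0$ and $|u|_1$ be the
maxima of $|u_\lambda|$ over $\Lambda_0$ and $\Lambda_1$. Put
\[
K_{kj}(u)=\sum_{\lambda\in\Lambda}\frac{u_\lambda}{(\lambda-p_{kj})^2}.
\]
The matrix $\big(\epsilon^2(\xi_{k'l}-p_{kj})^{-2}\big)$ converges to the
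direct sum of $m$ copies of $B$. Therefore the coordinates of $u$ in
$\Lambda_0$ and the numbers $K_{kj}(u)$ with $j\ge1$ can be prescribed freely,
they determine $u$, and
\begin{equation}\label{one}
|u|_1=O(\epsilon^2)\Big(|u|_0+\max_{k,\,j\ge1}|K_{kj}(u)|\Big).
\end{equation}
For the same reason there are $\nu_{kj}=\epsilon^2\big(1/(s+1)+o(1)\big)$
such that
\[
\omega_\lambda:=1-\sum_{k,j}\frac{\nu_{kj}}{(\lambda-p_{kj})^2}
\]
vanishes on $\Lambda_1$. On $\Lambda_0$ we have
$\omega_\lambda=1+O(\epsilon^2)$. With
$T_i(u)=\omega_{\lambda_i}u_{\lambda_i}+\omega_{\lambda_i'}u_{\lambda_i'}$ we
get
\begin{equation}\label{two}
\sum_\lambda u_\lambda=\sum_{k,j}\nu_{kj}K_{kj}(u)+\sum_iT_i(u).
\end{equation}
Finally, $F_k'$ vanishes at the $\xi_{kl}$ and is bounded at the $\xi_{k'l}$
with $k'\ne k$. By the choice of $r_k$,
\begin{equation}\label{three}
\sum_j\mu_{kj}K_{kj}(u)=-\sum_\lambda F_k'(\lambda)u_\lambda
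=\sum_ia_{ki}u_{\lambda_i}+O\big(\epsilon|u|_0+|u|_1\big).
\end{equation}

{\it The functions $q_\lambda$.} Define $\bar q\in\RR^\Lambda$ by
$\bar q_{\lambda_i}=1/(3\omega_{\lambda_i})$,
$\bar q_{\lambda_i'}=2/(3\omega_{\lambda_i'})$ and $\bar q=1$ on $\Lambda_1$.
Its coordinate sum is $S=N+O(\epsilon^2)$. For $e\in[0,1]^n$ define $u$ by
\[
u_{\lambda_i}=\frac{e_i-1/3}{\omega_{\lambda_i}},\qquad
u_{\lambda_i'}=-\frac{e_i-1/3}{\omega_{\lambda_i'}},\qquad
K_{kj}(u)=0\quad(j\ge1).
\]
Then $T_i(u)=0$, and $|u|_1=O(\epsilon^2)$ by \eqref{one}. Subtract the number
$\sum_\lambda u_\lambda=O(\epsilon^2)$ from the coordinate $u_{\xi_{11}}$, call
the result $u(e)$, and put $q(e)=(\bar q+u(e))/S$. These functions are affine,
have sum $1$ and satisfy (a).

If $e$ satisfies \eqref{system}, then \eqref{three} gives
$K_{k0}(u)=O(\epsilon^{s+1})$, and \eqref{two} gives
$\sum_\lambda u_\lambda=O(\epsilon^{s+3})$. The subtraction thus changes each
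$K_{kj}$ by $O(\epsilon^{s+1})$. So, for a constant $C$ and all such $e$,
\begin{equation}\label{model}
K_{kj}(u(e))<C\epsilon^{s+1},\qquad T_i(u(e))=0.
\end{equation}

{\it The polynomials.} For $t\in\RR^\Lambda_{\ge0}$ write $St=\bar q+u$. Put
\[
Q_{kj}(\lambda)=S^{-1}\big(K_{kj}(\bar q)+C\epsilon^{s+1}\big)
(\lambda-p_{kj})^2.
\]
Then $\sum t_\lambda/Q_{kj}(\lambda)\le1$ is equivalent to
$K_{kj}(u)\le C\epsilon^{s+1}$. Let $Q_i$ be a quadratic polynomial with the
values $(1+\epsilon^{s+3})/(S\omega_\lambda)$ at $\lambda=\lambda_i,\lambda_i'$
and with a large leading coefficient. No point of $\Lambda$ lies between
$\lambda_i$ and $\lambda_i'$, so $Q_i$ is as large as we please at all the
other points. Since $T_i(\bar q)=1$, the inequality
$\sum t_\lambda/Q_i(\lambda)\le1$ implies $T_i(u)\le\epsilon^{s+3}$. Let $\Q$
consist of the $Q_{kj}$ and the $Q_i$. By \eqref{model}, (b) holds if the
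leading coefficients of the $Q_i$ are large enough.

Now let $t$ be as in (c). Then $u$ is bounded and $\sum u_\lambda=0$. Every
term on the right of \eqref{two} is at most $O(\epsilon^{s+3})$, and the terms
add up to zero. So each is $O(\epsilon^{s+3})$ in absolute value. Thus
$|K_{kj}(u)|=O(\epsilon^{s+1})$. It follows from \eqref{one} that
$|u|_1=O(\epsilon^2)$, and then from \eqref{three} that
$\sum_ia_{ki}u_{\lambda_i}=O(\epsilon)$. Together with
$T_i(St)\le1+\epsilon^{s+3}$, this proves (c) for small $\epsilon$.
\end{proof}

For each $\eta$, fix the data computed in the lemma. An {\it $\eta$-pair} in a
tracial algebra consists of a self-adjoint $H$ with spectrum in $\Lambda$ and
a projection $E$ of trace $1/N$ such that
\begin{equation}\label{pair}
E\le Q(H)\qquad(Q\in\Q).
\end{equation}
Note that \eqref{pair} is equivalent to $EQ(H)^{-1}E\le E$, since both say
that $\|Q(H)^{-1/2}E\|\le1$.

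Let $e_1,\dots,e_n\in\M$ be any projections of trace $1/3$. By (a), the
operators $q_\lambda(e)$ are positive, and their supports $s_\lambda$ are
$e_i$, $1-e_i$ or $1$. The traces $\rho_\lambda\in\{1/3,2/3,1\}$ of these
supports add up to $N$. We use Naimark's dilation. Let $\N$ be the corner of
$M_{N+n}(\M)$ given by ${\rm diag}(s_\lambda)$, with its normalized trace. Let
$v$ be the column with entries $q_\lambda(e)^{1/2}$, so that $v^*v=1$. Put
\begin{equation}\label{HE}
H={\rm diag}(\lambda s_\lambda),\qquad E=vv^*.
\end{equation}
For every function $f$ on $\Lambda$,
\begin{equation}\label{moments}
\tau(f(H))=\frac1N\sum_\lambda\rho_\lambda f(\lambda),\qquad
\tau(Ef(H))=\frac1N\sum_\lambda
q_\lambda\left(\tfrac13,\dots,\tfrac13\right)f(\lambda).
\end{equation}
These numbers do not depend on the projections $e_i$.

\begin{theorem}\label{flat}
If the $e_i$ form a balanced solution of $\Sigma$, then \eqref{HE} is an
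$\eta$-pair. Conversely, if for every $\eta=1,\frac12,\frac13,\dots$ there is
an $\eta$-pair in an embeddable algebra, then $\Sigma$ has a solution in an
embeddable algebra.
\end{theorem}

\begin{proof}
Apply (b) to the values of an arbitrary state on the $e_i$. This gives
$v^*Q(H)^{-1}v=\sum q_\lambda(e)/Q(\lambda)\le1$, which proves the first
assertion.

Now let $(H,E)$ be an $\eta$-pair, and let $\Pi_\lambda$ be the spectral
projections of $H$. We work in the corner of $E$, whose normalized trace is
$\tau_E=N\tau$. The values of any state on the operators
$t_\lambda=E\Pi_\lambda E$ satisfy the hypotheses of (c). Hence
$0\le Nt_\lambda\le1+\eta$, and the $Nt_{\lambda_i}$ satisfy \eqref{system} up
to $\eta$ in norm. The operator $X=\sum\Pi_\lambda E\Pi_\lambda$ has trace
$1/N$, so $\sum\tau(t_\lambda^2)=\tau(X^2)\ge1/N^2$. Equivalently,
\[
\sum_\lambda\tau_E\big(Nt_\lambda-(Nt_\lambda)^2\big)\le0.
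\]
The number of terms does not depend on $\eta$. In an ultraproduct of the
corners as $\eta\to0$, the $Nt_\lambda$ become positive contractions. The last
inequality makes them projections, and the $Nt_{\lambda_i}$ solve $\Sigma$.
\end{proof}

\section{Configurations which cannot be approximated}

Fix $\Sigma$ and $\eta$. Let $H,E\in\N$ be given by \eqref{HE}, and put
$\theta=\tau(H^2)$. Let $\delta\in\{\frac12,\frac13,\dots\}$ and $r=1-\delta$.
Let $\kappa\le\delta^{12}$ be a positive rational number, to be chosen
shortly. In $M_2(\N)$ put
\[
W=\begin{pmatrix}1&0\\0&r\end{pmatrix},\qquad
x=\begin{pmatrix}\delta H&\sqrt{1-\delta^2H^2}\\
\sqrt{1-\delta^2H^2}&-\delta H\end{pmatrix},
\]
\[
y=\begin{pmatrix}\kappa H^2&0\\0&1\end{pmatrix},\qquad
z=\begin{pmatrix}E&0\\0&0\end{pmatrix}.
\]
The operator $y$ has two roles. It is nearly the projection that defines the
blocks, and its small deviation from that projection carries $H^2$.

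On the four-dimensional space of real affine forms in three variables $x,y,z$,
define
\[
\Gamma(f,g)=(\Tr\otimes\tau)\big(Wf(x,y,z)\,Wg(x,y,z)\big).
\]
This is the inner product of $W^{1/2}fW^{1/2}$ and $W^{1/2}gW^{1/2}$, so
$\Gamma$ is positive semidefinite. By \eqref{moments} it is rational,
computable and independent of the $e_i$. In particular, it is defined whether
or not $\Sigma$ has a solution. We shall need the values
\begin{equation}\label{gram}
\begin{gathered}
\Gamma(1,1)=1+r^2,\qquad \Gamma(1,y)=r^2+\kappa\theta,\qquad
\Gamma(y,1-y)\le\kappa\theta,\\
\Gamma(1,z)=\Gamma(z,z)=1/N,\qquad \Gamma(y,z)\le\kappa,\qquad
\Gamma(x,x)=2r+\delta^4\theta.
\end{gathered}
\end{equation}

A {\it chord} is an affine function $\ell$ that agrees with $\lambda^2$ at two
consecutive points of $\Lambda\cup\{-5,5\}$. Every chord is at most
$\lambda^2$ on $\Lambda$. On $[-4,4]$ the maximum of the chords is at least
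$\lambda^2$, with equality exactly on $\Lambda$. Let $\F$ consist of the forms
\begin{gather}
1\pm x,\qquad y,\qquad 1-y,\qquad z,\qquad 1-z,\label{F1}\\
2\delta\pm x+\frac2\delta\,y,\qquad 2\delta\pm x+\frac2\delta\,(1-y),
\label{F2}\\
\frac y\kappa-\ell\left(\frac x\delta\right)+\delta
\qquad(\ell\hbox{ a chord}),\label{F3}\\
Q_2\frac y\kappa+Q_1\frac x\delta+Q_0+\delta-z
\qquad(Q_2\lambda^2+Q_1\lambda+Q_0\in\Q).\label{F4}
\end{gather}

Suppose that \eqref{pair} holds. The forms \eqref{F1} and \eqref{F2} give
positive operators, because $x^2=1$ and $\|H\|\le1$. For \eqref{F3} and
\eqref{F4}, the upper left block is at least $\delta$, the off-diagonal blocks
do not depend on $\kappa$, and the lower right block grows like $1/\kappa$. So
these are positive for small $\kappa$, and a suitable $\kappa$ can be computed
from $\Lambda$, $\Q$ and $\delta$. We also take $\kappa$ so small that all
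forms in $\F$ are strictly positive at the point $o=(0,\frac12,\frac12)$.

Let $\V(\eta,\delta)$ be the configuration in $\RR^4$ with Gram matrix
$\big(\Gamma(f,g)\big)_{f,g\in\F}$.

\begin{theorem}\label{reduction}
If $\Sigma$ has a balanced solution in $\M$, then every $\V(\eta,\delta)$ is
realizable in a corner of a matrix algebra over $\M$. If every
$\V(\eta,\delta)$ is approximable, then $\Sigma$ has a solution in an
embeddable algebra.
\end{theorem}

\begin{proof}
For the first assertion, use Theorem \ref{flat} and the operators
$W^{1/2}fW^{1/2}$, $f\in\F$. For the second, by Theorem \ref{flat} it suffices
to fix $\eta$ and find an $\eta$-pair in an embeddable algebra. All estimates
below are for $\delta\to0$ and are uniform in the size of the matrices. We
write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the Hilbert--Schmidt
norm and inner product. From now on the letters $W,x,y,z,H,E$ denote the
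objects that we recover from the approximations.

\medskip\noindent
{\it Step 1: making the linear relations exact.} Fix $\delta$. Take positive
matrices $A_f$ $(f\in\F)$ whose Gram matrix is close to that of
$\V(\eta,\delta)$. Define a linear map $L$ on the affine forms by $L(f)=A_f$
for $f=1+x,\,y,\,1-y,\,z$. The number $\|A_f-L(f)\|_2^2$ is a linear function
of the Gram matrix that vanishes at its target value, so it is as small as we
please. Put
\[
L'(f)=L(f)+f(o)\sum_{g\in\F}\frac{|A_g-L(g)|}{g(o)}.
\]
Then $L'$ is linear, it is as close to $L$ as we please, and
$L'(f)\ge A_f\ge0$ for $f\in\F$.

Put $W=L'(1)$. By \eqref{F1}, all values of $L'$ are supported on the range of
$W$. We restrict to this range and write $L'(x)=W^{1/2}xW^{1/2}$, and
similarly for $y$ and $z$. We obtain self-adjoint matrices with
$f(x,y,z)\ge0$ for all $f\in\F$, and we can arrange that
\begin{equation}\label{close}
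|\Tr(WfWg)-\Gamma(f,g)|\le\kappa^2\qquad(f,g\in\{1,x,y,z\}).
\end{equation}
We shall repeatedly use that, for self-adjoint $f$,
\begin{equation}\label{comm}
\Tr(WfWf)=\Tr(W^2f^2)-\tfrac12\|[W,f]\|_2^2.
\end{equation}

\medskip\noindent
{\it Step 2: the blocks.} By \eqref{gram}, \eqref{close} and \eqref{comm},
\begin{equation}\label{ysmall}
\Tr\big(W^2(y-y^2)\big)+\tfrac12\|[W,y]\|_2^2\le\kappa\theta+2\kappa^2.
\end{equation}
Let $P$ and $P'$ be the spectral projections of $y$ for $[0,\delta^2]$ and
$[1-\delta^2,1]$. Both $(y-P')^2$ and $(1-y-P)^2$ are at most
$\delta^{-2}(y-y^2)$, and $\sqrt\kappa/\delta\le\delta^5$. Hence
\[
(y-P')W,\quad(1-y-P)W,\quad[W,P],\quad[W,P'],\quad W-PWP-P'WP'
\]
all have Hilbert--Schmidt norm $O(\delta^5)$. Put
\[
W_+=PWP,\qquad W_-=r^{-1}P'WP',\qquad Z=W_++W_-.
\]
By \eqref{gram}, $\|W_\pm\|_2^2=1+O(\delta^5)$. Put
\[
a=PxP,\qquad b=P'xP',\qquad c=PxP'.
\]
Compressing \eqref{F2} gives $\|a\|,\|b\|\le4\delta$. On the range of $P$
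define
\[
H=a/\delta,\qquad E=PzP,\qquad T=PyP/\kappa.
\]
Then $\|H\|\le4$, $0\le E\le1$ and $T\ge0$. Compressing \eqref{F3} and
\eqref{F4}, and using \eqref{ysmall}, we get
\begin{equation}\label{T}
T\ge\ell(H)-\delta,\qquad Q_2T+Q_1H+Q_0\ge E-\delta,\qquad
\Tr(WTW)\le\theta+o(1).
\end{equation}

Write $\approx$ for equality up to $o(1)$ in $\|\cdot\|_2$. Since
$\Gamma(z,1-z)=0$, we have $zW\approx Wz$ by \eqref{comm}. Also
$\|z^{1/2}P'W\|_2^2=\Tr(WzWy)+o(1)=o(1)$, so $zW\approx zPW$. Taking adjoints,
\[
Wz\approx WPz\approx PWz\approx PzW\approx EW.
\]
It follows that
\begin{equation}\label{E}
\|[W_+,E]\|_2\to0,\qquad \Tr(W_+^2E)\to1/N,\qquad \Tr(W_+^2E^2)\to1/N.
\end{equation}

\medskip\noindent
{\it Step 3: the second moment of $H$.} We claim that
\begin{equation}\label{H}
\|[W_+,H]\|_2=O(\delta),\qquad \Tr(W_+HW_+H)\ge\theta-O(\delta).
\end{equation}
Work on the range of $P+P'$, and replace $x$ by its compression
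$a+b+c+c^*$. Put $g=1-x^2\ge0$ and
\[
\alpha=\Tr(ZaZa),\qquad\beta=\Tr(ZbZb),\qquad\gamma=\Tr(ZcZc^*),
\]
\[
d=\|Z\|_2^2-\alpha-\beta-2\gamma=\|g^{1/2}Z\|_2^2+\tfrac12\|[Z,x]\|_2^2.
\]
The value of $\Gamma(x,x)$ gives
$\alpha+r^2\beta+2r\gamma=2r+\delta^4\theta+O(\delta^5)$. Eliminating $\gamma$,
we find
\begin{equation}\label{d}
rd=\delta(\alpha-\beta)+\delta^2\beta-\delta^4\theta+O(\delta^5).
\end{equation}

We next show that $\alpha-\beta=O(d+\delta^4)$. As $Z$ commutes with $P$ and
$P'$, its commutators with $a,b,c$ have norm $O(\sqrt d)$. So
$\|g^{1/2}wZ\|_2=O(\sqrt d)$ for $w=P',\,b,\,ac,\,cb$. The blocks of $g$ are
\[
PgP=P-a^2-cc^*,\qquad P'gP'=P'-b^2-c^*c,\qquad PgP'=-(ac+cb).
\]
They give, in this order,
\begin{align*}
\|aZc\|_2^2&=\|Za\|_2^2-\|aZa\|_2^2-\|g^{1/2}Za\|_2^2
=\alpha+O(d+\delta^4),\\
\|cbZ\|_2^2&=\|bZ\|_2^2-\|b^2Z\|_2^2-\|g^{1/2}bZ\|_2^2
=\beta+O(d+\delta^4),\\
\|acZ\|_2^2-\|cbZ\|_2^2&=-{\rm Re}\,\langle(ac-cb)Z,\,gP'Z\rangle=O(d).
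\end{align*}
The matrices $acZ$ and $aZc$ have norm $O(\delta)$ and differ by
$O(\delta\sqrt d)$. So their squared norms differ by
$O(\delta^2\sqrt d)=O(d+\delta^4)$. This proves that
$\alpha-\beta=O(d+\delta^4)$.

For small $\delta$, equation \eqref{d} now gives
\[
0\le d/2\le\delta^2\alpha-\delta^4\theta+O(\delta^5).
\]
Since $\alpha=O(\delta^2)$, we get $d=O(\delta^4)$ and
$\alpha\ge\delta^2(\theta-O(\delta))$. This proves \eqref{H}.

\medskip\noindent
{\it Step 4: passing to the limit.} We remove the weight $W_+$ by Connes'
hypertrace argument; see \cite{Vidick} for a related step in the theory of
games. Let $\A$ be the universal unital C$^*$-algebra generated by a
self-adjoint $H$ of norm at most $4$ and a positive contraction $E$. Our
matrices define representations $\pi_\delta$ of $\A$ on the ranges of the
projections $P$. Along a free ultrafilter, put
\[
\sigma(w)=\lim\Tr\big(W_+^2\pi_\delta(w)\big),\qquad
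\psi(w)=\lim\Tr\big(WTW\pi_\delta(w)\big).
\]
By \eqref{E} and \eqref{H}, $\|[W_+,\pi_\delta(w)]\|_2\to0$ for all $w\in\A$.
So $\sigma$ is a tracial state.

Moreover, $\sigma$ is {\it amenable}: in a faithful representation, it extends
to a state on all bounded operators that is invariant under the unitaries of
$\A$. Indeed, add a faithful representation to $\bigoplus\pi_\delta$, and take
the state $X\mapsto\lim\Tr(W_+^2X_\delta)$, where $X_\delta$ is the
compression of $X$ to the summand $\pi_\delta$. An amenable trace is a limit
of normalized matrix traces composed with unital completely positive maps that
are asymptotically multiplicative in the normalized Hilbert--Schmidt norm
\cite[Theorem 6.2.7]{BO}. Hence the von Neumann algebra $\M_\sigma$ of the GNS
representation of $\sigma$ is embeddable.

We show that $H,E$ form an $\eta$-pair in $\M_\sigma$. By \eqref{E}, $E$ is a
projection of trace $1/N$ there. By \eqref{T} and \eqref{H}, $\psi$ is a
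positive functional with $\psi(1)\le\theta\le\sigma(H^2)$, and the functionals
\[
\psi_\ell(w)=\psi(w)-\sigma(\ell(H)w)
\]
are positive. Extend all functionals normally to $\A^{**}$. Partition $[-4,4]$
into intervals on each of which a single chord $\ell$ is the largest, and let
$\Pi_\ell\in\A^{**}$ be the corresponding spectral projections of $H$. Then
\[
0\ge\psi(1)-\sigma(H^2)
=\sum_\ell\psi_\ell(\Pi_\ell)
+\sum_\ell\sigma\big((\ell(H)-H^2)\Pi_\ell\big).
\]
All terms on the right are nonnegative, so all vanish. From the second sum we
see that the spectrum of $H$ in $\M_\sigma$ lies in $\Lambda$. From the first
sum and the Cauchy--Schwarz inequality, $\psi_\ell(\Pi_\ell w)=0$ for all $w$.
Thus
\[
\psi(w)=\sum_\ell\sigma\big(\ell(H)\Pi_\ell w\big)=\sigma(H^2w).
\]
The second inequality in \eqref{T} now gives $\sigma\big((Q(H)-E)w\big)\ge0$
for all positive $w\in\A$ and all $Q\in\Q$. This is \eqref{pair} in
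$\M_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connes}]
By Theorem \ref{input}, some system has a balanced solution in a tracial
algebra but no solution in an embeddable one. By Theorem \ref{reduction}, all
of its configurations $\V(\eta,\delta)$ are realizable in tracial algebras,
and at least one is not approximable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undec}]
Suppose that such an algorithm exists. Given a Turing machine, compute the
system of Theorem \ref{input} and run the algorithm in parallel on all the
$\V(\eta,\delta)$. If the machine halts, they are all realizable by matrices,
so no run halts. If it does not halt, one of them is not approximable, so some
run halts. We could thus enumerate the non-halting machines, a contradiction.
\end{proof}

\section{A configuration which can only be approximated}

Put $q=3/2$. In $\ell^2$ take orthogonal vectors $w_0,w_1,\dots$ with
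$|w_k|^2=q^{-k}$. Write $[w]$ for the operator $ww^*$, and put
\begin{align*}
A&=\sum_{k\ \rm even}[w_k],& X&=2\sum_{k\ \rm odd}[w_k+w_{k+1}],\\
B&=\sum_{k\ \rm odd}[w_k],& Y&=2\sum_{k\ \rm even}[w_k+w_{k+1}].
\end{align*}
With $C=6A+3B$ and $D=3A+6B$, consider the eight operators
\begin{equation}\label{list}
A,\quad B,\quad X,\quad Y,\quad C-X,\quad D-X,\quad C-Y,\quad D-Y.
\end{equation}
They are positive, because $6[u]+3[v]-2[u+v]=[2u-v]$. They are
Hilbert--Schmidt operators spanning a space of dimension four. Their inner
products are sums of geometric series and are rational. Compressing to
finite-dimensional subspaces shows that this configuration is approximable.

The triples $(A,B,X)$ and $(B,A,Y)$ satisfy the relations assumed in the next
lemma, with $t=\sum_{k\ge1}q^{-4k}$ and $t=\sum_{k\ge0}q^{-4k-2}$,
respectively.

\begin{lemma}\label{shift}
Let $A,B,X$ be positive elements of a tracial algebra with $AB=0$,
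$X\le6A+3B$ and $X\le3A+6B$. Suppose that for some $t>0$,
\[
\tau(B^2)=q^2t,\qquad\tau(XA)=2t,\qquad\tau(XB)=2q^2t,\qquad
\tau(X^2)=4(1+q)^2t.
\]
Then there is a partial isometry $v$ such that $v^*v$ is the support of $B$
and $qAv=vB$.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the supports of $A$ and $B$. Then $X$ is supported on
$P+P'$. Put $a=PXP$, $b=P'XP'$ and $c=PXP'$. Write $\tau(a^2)=4t+\alpha$ and
$\tau(b^2)=4q^2t+\beta$. The assumptions give
\[
2\tau(c^*c)=8qt-\alpha-\beta,\qquad\beta=\tau\big((b-2B)^2\big)\ge0.
\]
Again let $C=6A+3B$ and $D=3A+6B$. Put $s=2/q>1$ and $s'=1/(2q)<1$, and let
$U=P+sP'$ and $U'=P+s'P'$. Expanding in blocks, we find
\begin{align*}
0\le\tau\big(XU(C-X)U\big)&=(s-1)(\alpha-s\beta),\\
0\le\tau\big(XU'(D-X)U'\big)&=(s'-1)(\alpha-s'\beta).
\end{align*}
So $s\beta\le\alpha\le s'\beta$, which forces $\alpha=\beta=0$ and $b=2B$.

Both traces therefore vanish. Two positive elements whose product has trace
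zero have product zero, so $XU(C-X)=XU'(D-X)=0$. Three of the blocks of these
equations read
\[
c^*(6A-a)=sbc^*,\qquad c^*(3A-a)=s'bc^*,\qquad c^*c=sb(3B-b)=2sB^2.
\]
Subtracting the second from the first gives $qAc=cB$. By the third, $|c|$ is a
positive multiple of $B$. The partial isometry in the polar decomposition of
$c$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}]
Suppose that the configuration \eqref{list} has a realization in a tracial
algebra, and use the same letters for it. A realization preserves all linear
relations, and $\tau(AB)=0$ gives $AB=0$. So Lemma \ref{shift} applies to
$(A,B,X)$ and to $(B,A,Y)$. We get partial isometries $v$ and $v'$, whose
initial projections are the supports $P'$ of $B$ and $P$ of $A$, with
\[
qAv=vB,\qquad qBv'=v'A.
\]
These equations also show that $vv^*\le P$ and $v'v'^*\le P'$. Hence $u=vv'$
satisfies $u^*u=P$, $uu^*\le P$ and $q^2Au=uA$. Since the trace is finite and
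faithful, $uu^*=P$. Then $q^2A=uAu^*$, and comparing norms gives $A=0$. This
contradicts $\tau(A^2)>0$.
\end{proof}

\end{document}
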